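\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}{{\bf Remark}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\cat}{\mathrm{CAT}(0)}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Variance of orbits and random groups]{Variance of orbits and fixed-point property of random groups}
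\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Izeki, Kondo and Nayatani that random groups of Gromov's graph model fix a point whenever they act isometrically on a $\cat$ space satisfying a uniform spectral gap condition.
The geometric step is a telescoping sum of variances, and the probabilistic step is a count of words along non-backtracking paths of one fixed length.
The proof needs no upper bound on degrees, and it lowers the required girth from the order of $\lambda_0^{-2}$ to $6/\lambda_0$, where $\lambda_0$ is the spectral gap.
We also give a direct proof of the application to Euclidean buildings of bounded dimension.
\end{abstract}

\maketitle

\section*{Introduction}

In the graph model of Gromov \cite{Gromov}, one labels the edges of a finite graph $G$ at random by the generators of a free group and their inverses, and takes as relators the words read along closed paths.
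If $G$ runs through a suitable sequence of expanders, the resulting group is infinite hyperbolic with probability tending to one \cite{Gromov, Ghys}.
Silberman \cite{Silberman}, following Gromov's outline, showed that it also has fixed-point property for Hilbert spaces.
Here a group is said to have {\em fixed-point property} for a space $Y$ if each of its isometric actions on $Y$ has a global fixed point, and {\em property F$\mathcal Y$} if this holds for every $Y$ in a family $\mathcal Y$.

Izeki, Kondo and Nayatani \cite{IKN} extended this to $\cat$ spaces.
Their main theorem says that the random group has property F$\mathcal Y$ as soon as the Wang invariants $\lambda_1(G,TC_pY)$ of the tangent cones of the members of $\mathcal Y$ are bounded below by some $\lambda_0>0$.
It applies to the class $\mathcal Y_{\leq\delta_0}$ of spaces whose tangent cones have Izeki--Nayatani invariant at most $\delta_0<1$, which includes all Hadamard manifolds.
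It also applies to the buildings of the groups $\mathrm{PGL}(m+1,\Q_r)$, with $m$ bounded and $r$ an arbitrary prime.
Naor and Silberman \cite{NS} independently proved a theorem of the same kind for the wider class of $p$-uniformly convex spaces.
The purpose of this paper is to prove the fixed-point theorems of \cite{IKN} by an argument simpler than either of these.

We keep the plan of Gromov and Silberman, which has a geometric half and a probabilistic half.
The geometric half shows that an action has a fixed point if its $n$-step energy is small compared with $n$ times its energy.
In \cite{IKN} this is done with a Laplacian taking values in tangent cones, together with the gradient flow of Jost and Mayer.
In \cite[\S 3]{NS} a point is replaced by the barycenter of its $n$-step orbit, and the gain in energy is estimated by comparing the $n$-step and $(n+1)$-step distributions of the random walk on a regular tree.
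We also use these barycenters, but at all times up to $n$.
The midpoint of two consecutive barycenters has energy bounded by the increase in variance between the two times, and these increases telescope.
Thus neither a flow nor any estimate of the distribution of the walk is needed.
Similar telescoping appears in the martingale inequality of Mendel and Naor \cite[Lemma 2.1]{MN}.
Our inequality is a mean-square counterpart of the bound of Breuillard and Fujiwara \cite{BF} on the growth of the maximal displacement, which they trace to an argument of V.~Lafforgue.

The probabilistic half bounds the $n$-step energy by means of the spectral gap of $G$.
The proofs in \cite{Silberman, IKN, NS}, and the later accounts in \cite{Nayatani, GST}, read labels along the simple random walk on $G$.
Since this walk backtracks, one obtains a mixture of walks of different lengths on the group.
One must compute the mixture, show by a large deviation bound or the central limit theorem that it is not concentrated on short lengths, and then select a length depending on the point.
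We observe that the spectral gap applies to any family of paths whose two endpoints are each distributed according to degree.
There is such a family consisting of non-backtracking paths of length exactly $n$, and their labels are uniform random words.
The three steps just listed then disappear, and only one application of the bounded differences inequality remains.

Besides textbook facts on $\cat$ spaces and buildings, that inequality is the only outside result used in our proofs of fixed-point property.
Hyperbolicity of the random group is a separate theorem of Gromov, which we quote, as do \cite{IKN, NS}.

Section 1 collects the facts we need on $\cat$ spaces.
Section 2 contains the geometric half of the proof.
Section 3 contains the probabilistic half and the fixed-point theorem, followed by its versions for sequences of expanders and their subdivisions.
Section 4 treats Euclidean buildings.

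\section{Preliminaries on $\cat$ spaces}

All $\cat$ spaces are assumed nonempty and complete; our general reference is \cite[Chapters II.1--II.3]{BH}.
Let $Y$ be such a space.
For $p,q\in Y$ and $0\leq t\leq1$, let $[p,q]_t$ be the point on the geodesic from $p$ to $q$ at distance $t\,d(p,q)$ from $p$.
We have
\begin{align}
d(x,[p,q]_t)^2&\leq(1-t)d(x,p)^2+t\,d(x,q)^2-t(1-t)d(p,q)^2,\label{cat}\\
d([p,q]_t,[p',q']_t)&\leq(1-t)d(p,p')+t\,d(q,q').\label{convex}
\end{align}

Let $X$ be a random point of $Y$ taking finitely many values.
Its {\em variance} is
$$
\Var(X)=\inf_{z\in Y}\Ex\,d(X,z)^2 .
$$
The infimum is attained at a unique point $\bary(X)$, the {\em barycenter}, and the {\em variance inequality}
\begin{equation}\label{variance}
\Ex\,d(X,z)^2\geq\Var(X)+d(\bary(X),z)^2
\end{equation}
holds for all $z\in Y$ (see \cite[\S 4]{Sturm}).
To obtain it, average \eqref{cat} with $x=X$, $p=\bary(X)$ and $q=z$, bound the left-hand side below by $\Var(X)$, cancel, divide by $t$ and let $t\to0$.
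If $X'$ is an independent copy of $X$, then taking $z=X'$ and averaging gives
\begin{equation}\label{pairs}
\Var(X)\leq\tfrac12\,\Ex\,d(X,X')^2,
\end{equation}
with equality in a Hilbert space.

The {\em tangent cone} $TC_pY$ is the Euclidean cone over the completed space of directions at $p$; it is again a $\cat$ space.
Let $\pi_p(q)\in TC_pY$ be the vector of length $d(p,q)$ pointing towards $q$.
The vectors $a\pi_p(q)$ with $a\geq0$ and $q\in Y$ are dense in $TC_pY$.
By the definition of angles and the law of cosines,
\begin{equation}\label{cone}
d\bigl(a\pi_p(q),a'\pi_p(q')\bigr)=\lim_{t\to0}\,t^{-1}d\bigl([p,q]_{at},[p,q']_{a't}\bigr).
\end{equation}

\section{The $n$-step energy and the variance of orbits}

Let a group $\Gamma$ act isometrically on a $\cat$ space $Y$, and let $\mu$ be a symmetric probability measure on $\Gamma$ whose support is finite and generates $\Gamma$.
Let $w_n$ be a product of $n$ independent random elements of law $\mu$, with $w_0=1$.
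The {\em $n$-step energy} of $y\in Y$ is
$$
E_n(y)=\tfrac12\,\Ex\,d(y,w_ny)^2 .
$$
The function $E_1$ is continuous, and its zeros are the global fixed points.

\begin{Proposition}\label{averaging}
For every $y\in Y$ and $n\geq1$ there is a point $z\in Y$ with
$$
E_1(z)\leq\frac1n\,E_n(y)\quad\mbox{and}\quad d(y,z)^2\leq2n^2E_1(y).
$$
\end{Proposition}

\begin{proof}
Set $b_i=\bary(w_iy)$ and $v_i=\Var(w_iy)$, and let $z_i$ be the midpoint of $b_i$ and $b_{i+1}$.
Let $s$ have law $\mu$ and be independent of $w_i$, so that $sw_i$ has the law of $w_{i+1}$.
Applying \eqref{variance} to $w_iy$ for each value of $s$, we get
$$
v_{i+1}=\Ex\,d(w_iy,s^{-1}b_{i+1})^2\geq v_i+\Ex\,d(b_i,s^{-1}b_{i+1})^2 .
$$
Since $sz_i$ is the midpoint of $sb_{i+1}$ and $sb_i$, \eqref{convex} gives
$$
d(z_i,sz_i)^2\leq\tfrac12\,d(b_i,sb_{i+1})^2+\tfrac12\,d(b_{i+1},sb_i)^2 .
$$
As $\mu$ is symmetric, both squared distances on the right have expectation $\Ex\,d(b_i,s^{-1}b_{i+1})^2$.
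Hence $2E_1(z_i)\leq v_{i+1}-v_i$, and
$$
\sum_{i=0}^{n-1}E_1(z_i)\leq\frac{v_n}{2}\leq E_n(y).
$$
Take for $z$ the point $z_i$, $0\leq i<n$, of least energy.
By \eqref{variance} and the triangle inequality, $d(y,b_i)^2\leq2E_i(y)\leq2i^2E_1(y)$ for all $i$.
The bound on $d(y,z)$ follows because balls are convex.
\end{proof}

Gromov's criterion \cite{Gromov}, first proved in detail in \cite{IKN}, now follows by iteration.

\begin{Theorem}\label{criterion}
Suppose that for some $n\geq1$ and $0<\theta<1$ we have $E_n(y)\leq\theta nE_1(y)$ for all $y\in Y$.
Then $\Gamma$ fixes a point of $Y$.
\end{Theorem}

\begin{proof}
Starting from any $y_0$, Proposition \ref{averaging} yields points $y_i$ with $E_1(y_i)\leq\theta^iE_1(y_0)$ and $d(y_i,y_{i+1})^2\leq2n^2\theta^iE_1(y_0)$.
They form a Cauchy sequence, and $E_1$ vanishes at its limit.
\end{proof}

\section{Random groups and their fixed points}

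\subsection{Graphs and the Wang invariant}

Graphs $G=(V,E)$ are finite and connected.
A directed edge $e$ runs from $e^-$ to $e^+$, and $\bar e$ is its reverse.
Expectations over $e$ refer to the uniform measure on the set $\overrightarrow E$ of the $2|E|$ directed edges.
Expectations over a vertex $u$ refer to the law of $e^-$, which is $\nu_G(u)=\deg(u)/2|E|$.
For a map $\varphi$ from $V$ to a $\cat$ space $Y$, put
$$
\En(\varphi)=\tfrac12\,\Ex\,d(\varphi(e^-),\varphi(e^+))^2,\qquad\Var(\varphi)=\Var(\varphi(u)).
$$

\begin{Definition}[\cite{Wang}]
The {\em Wang invariant} $\lambda_1(G,Y)$ is the infimum of $\En(\varphi)/\Var(\varphi)$ over all nonconstant maps $\varphi\colon V\longrightarrow Y$.
\end{Definition}

Thus $\lambda_1(G,\R)$ is the usual spectral gap of $G$.
Summing over coordinates shows that $\En(\varphi)\geq\lambda_1(G,\R)\Var(\varphi)$ for every map into a Hilbert space.

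The second part of the next lemma is due to Wang \cite{Wang}.
The first part will be used for buildings.

\begin{Lemma}\label{local}
{\rm (1)} For any $\varepsilon>0$, the infimum defining $\lambda_1(G,Y)$ may be restricted to maps whose image has diameter at most $\varepsilon$.

\noindent
{\rm (2)} $\lambda_1(G,Y)\geq\inf_{p\in Y}\lambda_1(G,TC_pY)$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be nonconstant, and set $b=\bary(\varphi(u))$ and $\varphi_t=[b,\varphi]_t$ for $0<t\leq1$.
By \eqref{convex}, $\En(\varphi_t)\leq t^2\En(\varphi)$.
For any $z\in Y$ we have
$$
d(\varphi(u),z)\leq d(\varphi_t(u),z)+(1-t)\,d(\varphi(u),b).
$$
Taking $L^2$-norms and then the infimum over $z$ gives $\Var(\varphi_t)\geq t^2\Var(\varphi)$.
This proves (1).

Now let $\psi=\pi_b\circ\varphi$.
By \eqref{cone}, $\En(\psi)=\lim_{t\to0}t^{-2}\En(\varphi_t)\leq\En(\varphi)$, and
$$
\Ex\,d(\psi(u),a\pi_b(q))^2=\lim_{t\to0}t^{-2}\,\Ex\,d(\varphi_t(u),[b,q]_{at})^2\geq\Var(\varphi)
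$$
for all $a\geq0$ and $q\in Y$.
By density, $\Var(\psi)\geq\Var(\varphi)$, and (2) follows.
\end{proof}

\subsection{The graph model}

Let $S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}$ consist of the generators of the free group $F_k$ and their inverses.
A {\em labelling} of $G$ is a map $\alpha\colon\overrightarrow E\longrightarrow S$ with $\alpha(\bar e)=\alpha(e)^{-1}$.
We choose it uniformly at random, so distinct undirected edges receive independent labels.
The label of a path is the word formed by the labels of its edges, and $\Gamma_\alpha$ is the quotient of $F_k$ by the normal closure of the labels of closed paths.

Let $\{G_l\}_{l\in L}$ be a sequence of graphs indexed by an unbounded set of positive integers.
A {\em random group} associated with it is said to have a property if the probability that $\Gamma_\alpha$ has the property tends to one as $l\to\infty$.
We quote the following result in the form given in \cite{IKN}.
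It plays no part in the proofs of fixed-point property.

\begin{Theorem}[Gromov \cite{Gromov}; see also \cite{Ghys}]\label{hyperbolic}
Let $k\geq2$.
Suppose that there are constants $d_0$, $C$, $C'$ such that, for all $l\in L$,
\begin{enumerate}
\item all degrees of $G_l$ lie between $2$ and $d_0$,
\item $\girth(G_l)\geq l$ and $\diam(G_l)\leq Cl$,
\item $G_l$ has fewer than $C'\beta^{l/2}$ embedded paths of length less than $l/2$,
\end{enumerate}
where $\beta>1$ is sufficiently close to $1$.
Then a random group associated with $\{G_l\}$ is non-elementary hyperbolic, and in particular infinite.
\end{Theorem}

Let $G^{(j)}$ be the graph obtained by cutting each edge of $G$ into $j$ edges.
If $\{G_l\}$ satisfies (i) and (ii) with all degrees at least $3$, then for large $j$ the sequence $\{G_l^{(j)}\}$, indexed by $jl$, satisfies all three conditions \cite{Ghys}.

\subsection{The main theorem}

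The following contains \cite[Theorem 3.3]{IKN}, with $g_0=\lfloor6/\lambda_0\rfloor+1$ and without the upper bound on degrees.

\begin{Theorem}\label{main}
Let $k\geq1$ and $\lambda_0>0$, and let $n$ be an integer greater than $6/\lambda_0$.
Let $G=(V,E)$ be a finite connected graph such that
\begin{enumerate}
\item $\deg(u)\geq2$ for all $u\in V$,
\item $\girth(G)\geq n$.
\end{enumerate}
Put $a_1=2(2k)^n$ and $a_2=\bigl(2n^2(2k)^{2n}\bigr)^{-1}$.
Then with probability at least $1-a_1\exp(-a_2|V|)$, the group $\Gamma_\alpha$ has fixed-point property for all $\cat$ spaces $Y$ with $\lambda_1(G,Y)\geq\lambda_0$.
These include all $Y$ such that $\lambda_1(G,TC_pY)\geq\lambda_0$ for every $p\in Y$.
\end{Theorem}

We first choose the paths.
At each vertex fix a cyclic order on the outgoing edges, and let $\tau e$ be the successor of $\bar e$ in the order at $e^+$.
(This is the usual rule for tracing the faces of a ribbon graph.)
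Then $\tau$ is a permutation of $\overrightarrow E$ with $(\tau e)^-=e^+$, and $\tau e\neq\bar e$ by (i).
Therefore
$$
P_e=(e,\tau e,\dots,\tau^{n-1}e)
$$
is a non-backtracking path from $e^-$ to $(\tau^ne)^-$.
When $e$ is uniform so is $\tau^ne$, and hence both endpoints of $P_e$ have law $\nu_G$.

Let $S^n$ be the set of all $(2k)^n$ words of length $n$, reduced or not.
For $w\in S^n$, let $q_\alpha(w)$ be the proportion of directed edges $e$ for which $P_e$ has label $w$.

\begin{Lemma}\label{count}
With probability at least $1-a_1\exp(-a_2|V|)$,
\begin{equation}\label{balanced}
\tfrac12(2k)^{-n}\leq q_\alpha(w)\leq\tfrac32(2k)^{-n}\quad\mbox{for all }w\in S^n.
\end{equation}
\end{Lemma}

\begin{proof}
The bounded differences inequality \cite{McDiarmid} states that if $F$ is a function of $M$ independent random variables, and changing any one of them changes $F$ by at most $c$, then $F$ deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(Mc^2))$.

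A non-backtracking path of length $n$ that used an undirected edge twice would contain a cycle of length less than $n$.
So by (ii) the label of each $P_e$ is uniform in $S^n$, and $q_\alpha(w)$ has mean $(2k)^{-n}$.
Since $\tau$ is a permutation, an undirected edge lies on at most $2n$ of the $2|E|$ paths.
Changing its label therefore changes $q_\alpha(w)$ by at most $n/|E|$.
Take $M=|E|$, $c=n/|E|$ and $t=\frac12(2k)^{-n}$.
Then \eqref{balanced} fails for a given $w$ with probability at most $2\exp(-a_2|E|)$.
Now sum over $w$, and note that $|E|\geq|V|$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a labelling satisfying \eqref{balanced}, and let $\Gamma_\alpha$ act isometrically on a space $Y$ with $\lambda_1(G,Y)\geq\lambda_0$.
We apply Section 2 to the induced action of $F_k$, with $\mu$ uniform on $S$.

Fix a base vertex of $G$.
Given $y\in Y$, define $\varphi(v)=g_vy$, where $g_v\in\Gamma_\alpha$ is represented by the label of a path from the base vertex to $v$.
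The choice of path does not matter, since labels of closed paths are trivial in $\Gamma_\alpha$.
If a path from $v$ to $v'$ has label $w$, then $g_{v'}=g_vw$, and so
$$
d(\varphi(v),\varphi(v'))=d(y,wy).
$$
By the lower bound in \eqref{balanced} and the triangle inequality through the barycenter of $\varphi$,
$$
E_n(y)\leq\sum_{w\in S^n}q_\alpha(w)\,d(y,wy)^2=\Ex\,d\bigl(\varphi(e^-),\varphi((\tau^ne)^-)\bigr)^2\leq4\Var(\varphi).
$$
Summing the upper bound in \eqref{balanced} over the words with a given first letter shows that each $s\in S$ labels a proportion at most $\frac32(2k)^{-1}$ of the directed edges.
Hence $\En(\varphi)\leq\frac32E_1(y)$, and
$$
E_n(y)\leq4\Var(\varphi)\leq\frac4{\lambda_0}\,\En(\varphi)\leq\frac6{\lambda_0}\,E_1(y).
$$
Since $6/\lambda_0<n$, Theorem \ref{criterion} gives a fixed point.
The last assertion is Lemma \ref{local}~(2).
\end{proof}

\subsection{Sequences of expanders}

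To apply Theorem \ref{main} to ordinary expanders and their subdivisions, we need two elementary comparisons of spectral gaps.

\begin{Definition}[\cite{IN}]
Let $X$ be a nonconstant random point, with finitely many values, of a $\cat$ space $T$.
Let $\delta(X)$ be the infimum of $\Vert\Ex\,\iota(X)\Vert^2/\Ex\Vert\iota(X)\Vert^2$ over all $1$-Lipschitz maps $\iota$ from the set of values of $X$ to a Euclidean space such that $\Vert\iota(x)\Vert=d(x,\bary(X))$.
Put $\delta(T)=\sup_X\delta(X)$.
We write $\mathcal Y_{\leq\delta_0}$ for the class of $\cat$ spaces $Y$ with $\delta(TC_pY)\leq\delta_0$ for all $p\in Y$.
\end{Definition}

Part (1) below is from \cite{IN}.
Part (2) for $T=\R$ is in \cite{Silberman}; for general targets it confirms the expectation stated in the closing remark of \cite[\S 3]{IKN}.

\begin{Lemma}\label{comparison}
Let $T$ be a $\cat$ space.

\noindent
{\rm (1)} $\lambda_1(G,T)\geq(1-\delta(T))\,\lambda_1(G,\R)$.

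\noindent
{\rm (2)} If $\lambda_1(G,T)\geq\lambda>0$, then $\lambda_1(G^{(j)},T)\geq j^{-2}(\lambda^{-1/2}+\sqrt2)^{-2}$.
\end{Lemma}

\begin{proof}
(1) Let $\varphi\colon V\longrightarrow T$ be nonconstant, and let $\iota$ be as in the definition, for $X=\varphi(u)$.
Then $\Ex\Vert\iota(X)\Vert^2=\Var(\varphi)$, so
$$
\En(\varphi)\geq\En(\iota\circ\varphi)\geq\lambda_1(G,\R)\bigl(\Var(\varphi)-\Vert\Ex\,\iota(X)\Vert^2\bigr).
$$
Taking the supremum over $\iota$ proves (1).

(2) Let $\varphi$ map the vertices of $G^{(j)}$ to $T$.
A directed edge $e$ of $G$ is cut into directed edges $e_1,\dots,e_j$; put $\ell(e)=\sum_id(\varphi(e_i^-),\varphi(e_i^+))$.
If $e$ and $i$ are independent and uniform, then $e_i$ is a uniform directed edge of $G^{(j)}$.
Thus $\Ex\,\ell(e)^2\leq2j^2\En(\varphi)$ by the Cauchy--Schwarz inequality.
The restriction $\varphi|_V$, regarded as a map on $G$, therefore has energy at most $j^2\En(\varphi)$ and variance at most $j^2\En(\varphi)/\lambda$.
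Let $b$ be its barycenter.
Taking $L^2$-norms in $d(\varphi(e_i^-),b)\leq d(\varphi(e^-),b)+\ell(e)$ gives $\Var(\varphi)^{1/2}\leq j(\lambda^{-1/2}+\sqrt2)\,\En(\varphi)^{1/2}$.
\end{proof}

The next theorem contains Theorems 3.5 and 3.7 of \cite{IKN} (take $j=1$), as well as Corollary 3.8 there.

\begin{Theorem}\label{sequence}
Let $\{G_l\}_{l\in L}$ be finite connected graphs with all degrees at least $2$ and $\girth(G_l)\geq l$, and fix $j\geq1$.
Let $\mathcal Y$ be a family of $\cat$ spaces satisfying one of the following conditions{\rm :}
\begin{enumerate}
\item $\lambda_1(G_l,Y)\geq\lambda_0>0$ for all $l\in L$ and $Y\in\mathcal Y${\rm ;}
\item $\lambda_1(G_l,TC_pY)\geq\lambda_0>0$ for all $l\in L$, $Y\in\mathcal Y$ and $p\in Y${\rm ;}
\item $\mathcal Y=\mathcal Y_{\leq\delta_0}$ with $\delta_0<1$, and $\lambda_1(G_l,\R)\geq\mu_0>0$ for all $l\in L$.
\end{enumerate}
Then a random group associated with $\{G_l^{(j)}\}$ has property F$\mathcal Y$.
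If $k\geq2$ and this sequence, indexed by $jl$, satisfies the hypotheses of Theorem \ref{hyperbolic}, then the random group is also infinite hyperbolic.
\end{Theorem}

\begin{proof}
By Lemma \ref{comparison}~(1), (iii) implies (ii), and by Lemma \ref{local}~(2), (ii) implies (i).
Under (i), Lemma \ref{comparison}~(2) bounds $\lambda_1(G_l^{(j)},Y)$ below by a positive constant independent of $l$ and $Y$.
The girth of $G_l^{(j)}$, and hence its number of vertices, tends to infinity.
So Theorem \ref{main} applies with a fixed $n$, and its probability bound tends to one.
The last assertion is Theorem \ref{hyperbolic}.
\end{proof}

\section{Barycentric coordinates and Euclidean buildings}

Let $Y$ be a simplicial Euclidean building of dimension $m\geq1$.
We use the following standard facts \cite[Chapter VI]{Brown}.
The space $Y$ is $\cat$, and any two of its points lie in a common apartment.
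An apartment is a subcomplex isometric to $\R^m$, with a locally finite triangulation by congruent simplices, the chambers.
Let $\Delta$ be the diameter of a chamber and $h$ its smallest altitude.

Denote by $Y_{m,r}$ the building of $\mathrm{PGL}(m+1,\Q_r)$.
Up to scale, its chamber is
$$
\Bigl\{x\in\R^{m+1}\Bigm|\sum x_i=0,\ \ x_0\geq x_1\geq\dots\geq x_m\geq x_0-1\Bigr\},
$$
whatever the prime $r$.
The barycentric coordinates of this simplex are the functions $x_{i-1}-x_i$ and $1+x_m-x_0$, so $h^2=1/2$.
Its edges have squared lengths $i(m+1-i)/(m+1)$ with $1\leq i\leq m$, so $\Delta^2\leq(m+1)/4$.

In \cite[\S 4]{IKN}, the tangent cones of $Y_{m,r}$ are described and embedded in Euclidean spaces by sending the vertices of a spherical building to those of a regular simplex.
Lemma \ref{local}~(1) allows us to apply the same idea to the building itself, with no description of its tangent cones.

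\begin{Proposition}\label{building}
For every finite connected graph $G$,
$$
\lambda_1(G,Y)\geq\frac{h^2}{2(m+1)^2\Delta^2}\,\lambda_1(G,\R).
$$
In particular, $\lambda_1(G,Y_{m,r})\geq(m+1)^{-3}\lambda_1(G,\R)$ for every prime $r$.
\end{Proposition}

\begin{proof}
Let $\iota(x)=(\iota_a(x))_a$ be the vector of barycentric coordinates of $x\in Y$.
It lies in the Hilbert space of square-summable functions on the set of vertices $a$ of $Y$.
On a chamber only $m+1$ coordinates are nonzero, and each is affine with gradient of norm at most $1/h$.
A geodesic consists of finitely many segments lying in chambers, so
$$
\Vert\iota(x)-\iota(x')\Vert^2\leq(m+1)h^{-2}\,d(x,x')^2 .
$$
Conversely, suppose that $d(x,x')\leq\varepsilon$.
Identify an apartment containing $x$ and $x'$ with $\R^m$, with origin at $x$.
Then
$$
x'=\sum_a\bigl(\iota_a(x')-\iota_a(x)\bigr)\,a ,
$$
where at most $2(m+1)$ vertices $a$ contribute, each of norm at most $\Delta+\varepsilon$.
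By the Cauchy--Schwarz inequality,
$$
d(x,x')^2\leq K\Vert\iota(x)-\iota(x')\Vert^2,\qquad K=2(m+1)(\Delta+\varepsilon)^2 .
$$
If the image of $\varphi\colon V\longrightarrow Y$ has diameter at most $\varepsilon$, then \eqref{pairs} and its equality case give $\Var(\varphi)\leq K\Var(\iota\circ\varphi)$.
Therefore
$$
\lambda_1(G,\R)\Var(\varphi)\leq K\,\En(\iota\circ\varphi)\leq K(m+1)h^{-2}\,\En(\varphi).
$$
Apply Lemma \ref{local}~(1) and let $\varepsilon\to0$.
\end{proof}

\begin{Remark}
The estimates of $\delta$ stated in \cite[\S 4]{IKN}, which we do not reprove, give a constant of order $1/m$ in place of $(m+1)^{-3}$.
For the fixed-point theorem, all that matters is that the constant does not depend on $r$.
\end{Remark}

Proposition \ref{building} verifies condition (i) of Theorem \ref{sequence} with $\lambda_0=\mu_0/(N+1)^3$ in the following situation, and we recover \cite[Theorem 4.5]{IKN}.

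\begin{Theorem}
Let $\mathcal B_{\leq N}$ be the family of the buildings $Y_{m,r}$ with $m\leq N$ and $r$ prime.
Let $\{G_l\}_{l\in L}$ be finite connected graphs with all degrees at least $2$, $\girth(G_l)\geq l$ and $\lambda_1(G_l,\R)\geq\mu_0>0$.
Then for every $j\geq1$, a random group associated with $\{G_l^{(j)}\}$ has property F$\mathcal B_{\leq N}$.
If $k\geq2$ and this sequence, indexed by $jl$, satisfies the hypotheses of Theorem \ref{hyperbolic}, then the random group is also infinite hyperbolic.
\end{Theorem}

\end{document}
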